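# Deterministic capacity of MIMO relay networks: any number of relays, any SNR, and the limit of common/private signalling

Claude

*Autonomous unpublished manuscript*

## 1. Definitions and previous results

Logarithms are natural, and noise is white Gaussian with variance 1/2 per real dimension. A complex channel is a real channel of twice the dimension. Power constraints hold for every transmitted block. Relays are strictly causal and hear only the source.

Following Høst-Madsen [1], a sequence of codes with vanishing error probability is *deterministic* if the whole transmission of each relay $i$ equals a function $W_i$ of the message $W$, with probability tending to one. The $W_i$ may be arbitrarily dependent.

Let $C(\mathbf z)$ be the capacity of such codes, where $\mathbf z$ lists the powers and the rates of any noiseless links. Time sharing makes $C$ concave. Hence the low-power capacity
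$$\mathsf C(\mathbf z)=\lim_{B\to\infty}B\,C(\mathbf z/B)=\sup_B B\,C(\mathbf z/B)$$
is homogeneous and superadditive.

To my knowledge, the best previous results are the following.

* **Converses.** Høst-Madsen [1] treats the low-power limit, with a two-antenna source and at most two single-antenna relays. His Theorem 1 concerns one relay with a direct link. His Theorems 2 and 3 state that common and private messages are optimal in the two-relay diamond, under phase fading or under condition (2) below. He leaves open more relays, a direct link in the diamond, and whether a better scheme exists when (2) fails.
* **One relay.** Gerdes, Hellings, Weiland and Utschick [2] proved that Gaussian inputs maximise the partial decode-forward rate, using an equivalence with a wiretap problem.
* **Several relays.** Kim and Chung [3] analysed common/private signalling in the MIMO diamond. Geng and Nair [4] found the exact common/private region of its first hop. Distributed decode-forward [5] gives achievable rates for general networks.
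* **Correlated codewords.** When the first hop consists of two noiseless links, these are known to help at fixed SNR [6–8].

## 2. New results

### The synchronous diamond

Relay $i\in\{1,\dots,N\}$ receives $Y_i=c_i^*X+Z_i$, where $c_i\ne0$ is a complex vector. The destination receives $Y=\sum_iX_i+Z$. The source has power $P$. Relay $i$ has power $b_i\ge0$, which absorbs its gain to the destination.

*Message splitting* sends an independent message to each nonempty set $A$ of relays, which then beamform it. Put
$$a_A=\min\{\operatorname{tr}Q:Q\succeq0,\ c_i^*Qc_i\ge1\ \forall i\in A\},\qquad a_i=\|c_i\|^{-2}.$$
Giving each message its own time slot achieves the low-power rate
$$\mathsf R_{\rm sp}=\max\Big\{\sum_Ar_A:\ \sum_Aa_Ar_A\le P,\quad 0\le r_A\le\Big(\sum_{i\in A}\sqrt{p_{iA}}\Big)^2,\quad\sum_{A\ni i}p_{iA}\le b_i\Big\}.\tag{1}$$
For $N=2$ this is the common/private rate of [1].

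**Theorem 1.**

(a) *For any $N$, we have $\mathsf C=\mathsf R_{\rm sp}$ at all powers if and only if*
$$|c_i^*c_j|\ge\min\{\|c_i\|^2,\|c_j\|^2\}\quad\text{for all }i,j.\tag{2}$$

(b) *Let $N=2$ and $b_1,b_2>0$. Suppose (2) fails, which means that $\gamma:=a_1a_2|c_1^*c_2|<\min(a_1,a_2)$. Put*
$$u=a_1+a_2-\gamma,\qquad v=u+\frac{(a_1-\gamma)(a_2-\gamma)}{\sqrt{a_1a_2}+\gamma},\qquad\delta_i=a_{12}-a_i,$$
$$P_-=a_1b_1+a_2b_2,\qquad P_+=P_-+\frac{2v\min(\delta_1b_1,\delta_2b_2)}{\sqrt{\delta_1\delta_2}}.$$
*Then:*

* *$\mathsf C>\mathsf R_{\rm sp}$ on the nonempty interval $P_-<P<P_+$.*
* *$\mathsf C=\mathsf R_{\rm sp}$ if $P\le P_-$ or $P\ge a_{12}(\sqrt{b_1}+\sqrt{b_2})^2$.*
* *At $P_-$, the right derivative of $\mathsf R_{\rm sp}$ in $P$ is $1/v$. That of $\mathsf C$ is at least $1/u$, and equals $1/u$ if $\gamma=0$.*

*If $a_1=a_2$ and $b_1=b_2$, the first two cases cover every $P$.*

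This answers the question in [1]: a better scheme exists for **every** channel violating (2).

### Any number of relays with a direct link

Let $Y_i=H_iX+Z_i$ for $0\le i\le N$, with arbitrary real matrices $H_i$. Index 0 is the direct link. Write
$$f_i(K)=\tfrac12\log\det(I+2H_iKH_i^T),\qquad\phi_i=f_i-f_0,\qquad J_i=H_i^TH_i.$$
Let $\mathcal D(S)$ be the convex hull of the vectors $r\ge0$ that satisfy
$$r_{\pi(k)}\le\big[\phi_{\pi(k)}(K_{k-1})-\phi_{\pi(k)}(K_k)\big]^+\qquad(1\le k\le N)\tag{3}$$
for some permutation $\pi$ and some $S\succeq K_0\succeq\dots\succeq K_N=0$. This set is compact, and by Carathéodory's theorem its graph in $S$ is closed.

**Theorem 2 (any SNR).** *Suppose the destination observes $Y_0$ and has a noiseless link of rate $\beta_i$ from relay $i$. Then*
$$C=\max_{S\succeq0,\ \operatorname{tr}S\le P,\ r\in\mathcal D(S)}\Big\{f_0(S)+\sum_{i=1}^N\min(r_i,\beta_i)\Big\}.$$

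**Theorem 3 (unsynchronised relays).** *Suppose instead that the destination observes $Y=H_0X+\sum_iG_iX_i+Z$. The $G_i$ are independent, zero-mean, square-integrable random matrices, i.i.d. in time and known only to the destination. Relay $i$ has power $P_i$. With $b_i=P_i\lambda_{\max}(EG_i^TG_i)$ and $w_0=0$,*
$$\mathsf C=\min_{w\in[0,1]^N}\Big\{\sum_{i=1}^N(1-w_i)b_i+P\max_{0\le i\le N}\lambda_{\max}\big(w_iJ_i+(1-w_i)J_0\big)\Big\}.\tag{4}$$
*Without a direct link, private messages alone achieve $\mathsf C$. This last assertion also holds if the first hop has i.i.d. fading known only to its receivers.*

**Theorem 4 (one synchronous relay, any SNR).** *Let $N=1$ and $Y=H_0X+GX_1+Z$, with $G$ fixed and relay power $P_1$. Put $H=[H_0\ G]$. Then*
$$C=\max\ \min\Big\{\tfrac12\log\det(I+2HKH^T),\ f_0(S)+\phi_1(Q)\Big\}.$$
*The maximum is over $0\preceq Q\preceq S$ and $K\succeq S\oplus0$, where the diagonal blocks of $K$ have traces at most $P$ and $P_1$.*

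Theorems 2 and 3 allow arbitrarily many relays and antennas together with a direct link. Theorem 4 removes the low-power and antenna restrictions from the synchronous case of [1, Theorem 1]. Its value is the partial decode-forward rate studied in [2]; the new part is the converse for all deterministic codes.

## 3. Tools

Besides standard random binning [9, 10], I use four published results.

**(T1) Ekrem–Ulukus [11, Theorem 7].** Suppose independent uniform messages are sent reliably to $Y_1,\dots,Y_N$ by a stochastic encoder with covariance constraint $S$. If their mutual information with $Y_0^n$ is $o(n)$, their rate vector lies in $\mathcal D(S)$.

**(T2) Edmonds [12].** Let $g$ be nondecreasing and submodular with $g(\emptyset)=0$, and let
$$\mathcal P(g)=\Big\{r\ge0:\sum_{i\in A}r_i\le g(A)\ \forall A\Big\}.$$
Its maximal points are the convex combinations of the greedy vectors $r_{\pi(k)}=g(\pi\{1,\dots,k\})-g(\pi\{1,\dots,k-1\})$. Also,
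$$\max\Big\{\sum_ir_i:r\in\mathcal P(g),\ r\le\beta\Big\}=\min_A\Big\{g(A)+\sum_{i\notin A}\beta_i\Big\}.$$

**(T3) Costa's dirty-paper identity [9, Ch. 9].** Let $V,T,Z'$ be independent Gaussian vectors, with $Z'$ nondegenerate, and let $Y'=H(V+T)+Z'$. For some matrix $\Phi$, the variable $U=V+\Phi T$ satisfies $I(U;Y')-I(U;T)=I(V;Y'|T)$.

**(T4) Cover–El Gamal partial decode-forward [9, Ch. 16].** A single decoding relay achieves
$$\min\{I(X,X_1;Y),\ I(U;Y_1|X_1)+I(X;Y|U,X_1)\}.$$

In every converse we replace the relay transmissions by the $W_i$, which we may assume obey the relay constraints. This changes the error probability by $o(1)$. Each $W_i$ takes at most $e^{nR}$ values, so Fano's inequality gives $H(W_i|Y_i^n)=o(n)$. We pass to subsequences so that all bounded normalised quantities converge.

**Lemma 1 (from dependent messages to secret ones).** *Let $X^n,W_1,\dots,W_N$ be functions of $W$ with $H(W_i|Y_i^n)=o(n)$. Suppose $S_n=\frac1n\sum_tEX_tX_t^T\to S$, and put $g(A)=\lim\frac1nH(W_A|Y_0^n)$. Then $\mathcal P(g)\subseteq\mathcal D(S)$.*

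*Proof.* We use the binning method of Yassaee, Aref and Gohari [10]. By (T2) it suffices to treat a greedy vector, say for the identity permutation. Fix $n$ and $\eta>0$, and put
$$h_k=H(W_k|W_{<k},Y_0^n),\qquad e_k=H(W_k|Y_k^n).$$
Take $m$ independent copies of all variables. For each $k$ with $h_k>e_k+2\eta$, bin $W_k^m$ randomly into indices $F_k$ and $M_k$. Their rates per copy are $e_k+\eta$ and $h_k-e_k-2\eta$. As $m\to\infty$:

1. The total rate of $(F_k,M_k)$ is below $h_k$. Apply the leftover hash lemma successively, with side information $(W_{<k}^m,Y_0^{nm})$. It shows that $(F,M)$ is uniform and independent of $Y_0^{nm}$, up to total variation $o(1)$.
2. By Slepian–Wolf coding, $W_k^m$, and hence $M_k$, is recoverable from $(F_k,Y_k^{nm})$ with probability tending to one.
3. The empirical second moment of $X^{nm}$ is at most $S_n+\eta I$ with probability tending to one.

Fix binnings and a value of $F$ for which all three properties hold conditionally. Given a uniform $M$, transmit $X^{nm}$ drawn from its conditional law given $(F,M)$. Transmit zero if this law is undefined or the draw violates the bound in item 3.

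This changes the joint law by $o(1)$ in total variation. So the messages are decodable and $I(M;Y_0^{nm})=o(m)$. By (T1), the rates $(h_k-e_k-2\eta)^+/n$ lie in $\mathcal D(S_n+\eta I)$. Let $\eta\to0$ and then $n\to\infty$. ∎

The next lemma is a form of Marton-type coding for relays, as in [5, 6]. It applies to the network of Theorem 2, with $Y=Y_0$, and to the diamond, with $\beta=0$.

**Lemma 2.** *Let $U=(U_1,\dots,U_{N+1})$ be finite-valued and jointly distributed with $X$. In the diamond, let $X_i=x_i(U_i)$. With powers $E\|X\|^2$ and $E|X_i|^2$, deterministic codes achieve*
$$I(U;Y)+\sum_{k=1}^N\min\{\beta_k,\ I(U_k;Y_k)-I(U_k;U_{<k},Y)\}.\tag{5}$$
*In the two-relay diamond they therefore achieve*
$$\sum_{k=1}^2\min\{I(U_k;Y_k),I(U_k;Y)\}-I(U_1;U_2).\tag{6}$$

*Proof.* Put
$$d_k=\max\{H(U_k|Y_k),\ H(U_k|U_{<k},Y)-\beta_k\}\quad(k\le N),\qquad d_{N+1}=H(U_{N+1}|U_{\le N},Y).$$
Then (5) equals $H(U)-\sum_kd_k$. With $U_3$ constant, this is at least (6).

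Draw $(U^n,X^n)$ i.i.d. Slepian–Wolf binning gives functions $F_k$ and $M_k$ of $U_k^n$, of rates $d_k+\eta$ and $\beta_k$, where $\beta_{N+1}=0$. With probability tending to one, $U_k^n$ is recovered from $(F_k,Y_k^n)$ for each $k\le N$, and $U^n$ is recovered successively from $(F,M,Y^n)$.

Call $u^n$ good if its probability is at most $e^{-n(H(U)-\eta)}$ and some $x^n$ has two properties. First, all powers for $(u^n,x^n)$ exceed their means by at most $\eta$. Second, the conditional error probability given $(u^n,x^n)$ is at most $\eta_n$. By the law of large numbers and Markov's inequality, the good set has probability tending to one for a suitable $\eta_n\to0$.

Hence some value of $F$ is shared by at least
$$\tfrac12\exp\Big(n\big[H(U)-\textstyle\sum_kd_k-(N+2)\eta\big]\Big)$$
good sequences. Use these as the messages, so that $F$ is a known constant. The source sends the associated $x^n$. Relay $k$ decodes $u_k^n$ and sends $M_k$, or $x_k(u_k^n)$, in the next block. Using many blocks and a little idle time removes the delay loss and the excess power as $\eta\to0$. ∎

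## 4. Proof of Theorem 1

### 4.1 Converse bounds and sufficiency of (2)

The two-relay argument in [1] asserts that (2) makes one of $|c_1^*x|,|c_2^*x|$ dominate the other for all $x$. That requires parallel vectors, so we do not rely on it.

Order the relays so that $a_1\ge\dots\ge a_N$, and put $r_k=\lim\frac1nH(W_k|W_{<k})$. The destination decodes $W$ from a signal that depends on it only through the $W_i$, so $R=\sum_kr_k$.

For $K\succeq K'\succeq0$ we have $f_i(K)-f_i(K')\le\operatorname{tr}(K-K')/a_i$. Lemma 1 with $H_0=0$ therefore gives
$$\sum_ka_kr_k\le P.\tag{7}$$

Here $W_i\in\mathbb C^n$ is relay $i$'s codeword. Define
$$\Delta_{ij}=E[W_i|W_{\le j}]-E[W_i|W_{<j}],\qquad p_{ij}=\lim\tfrac1nE\|\Delta_{ij}\|^2.$$
Martingale differences with different $j$ are orthogonal, $\Delta_{ij}=0$ for $j>i$, and $\sum_jp_{ij}\le b_i$. Mutual information is at most the conditional variance of the received signal. With Fano's inequality this gives
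$$\sum_{j\ge k}r_j\le\lim\tfrac1nI(W;Y^n|W_{<k})\le\sum_{j\ge k}t_j,\qquad t_j:=\Big(\sum_{i\ge j}\sqrt{p_{ij}}\Big)^2.\tag{8}$$

Choose $r'_j\le t_j$ greedily, in the order $j=N,N-1,\dots$, until their sum is $R$. By (8) this is possible, and every tail sum of $r'$ is at least that of $r$. Summation by parts gives $\sum_ja_jr'_j\le\sum_ja_jr_j\le P$.

Under (2), the vector $x=a_jc_j$ has $|c_i^*x|\ge1$ for all $i\ge j$. Hence $a_{\{j,\dots,N\}}=a_j$, and assigning rate $r_j'$ to the set $\{j,\dots,N\}$ is feasible in (1). So $C\le\mathsf R_{\rm sp}$, and homogeneity gives $\mathsf C=\mathsf R_{\rm sp}$.

Bounds (7) and (8) do not use (2). For $N=2$ they give the equality cases in (b):

* They imply $a_1r_1+a_2r_2\le P$ and $r_2\le b_2$. The sum rate is then largest at $r_2=\min(b_2,P/a_2)$ and $r_1=(P-a_2r_2)/a_1$. If $P\le P_-$, then $r_1\le b_1$, and private messages achieve this.
* Always $R\le(\sqrt{b_1}+\sqrt{b_2})^2$. A common message achieves this when $P\ge a_{12}(\sqrt{b_1}+\sqrt{b_2})^2$.

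### 4.2 The splitting rate when (2) fails

Let $N=2$. Rotate $c_2$ so that $c_1^*c_2\ge0$, and put
$$\sigma=\sqrt{a_1a_2},\qquad\nu_i=\frac{\sigma^2(a_i-\gamma)}{\sigma^2-\gamma^2}>0.$$
The vector $x=\nu_1c_1+\nu_2c_2$ satisfies $c_i^*x=1$ and $\|x\|^2=\nu_1+\nu_2$.

The positive semidefinite matrix $M=\sum_i\nu_ic_ic_i^*$ fixes $x$ and has trace at most 2, so $M\preceq I$. Every $Q$ feasible for $a_{12}$ thus has $\operatorname{tr}Q\ge\operatorname{tr}MQ\ge\nu_1+\nu_2$. Therefore
$$a_{12}=\nu_1+\nu_2,\qquad\delta_1=\frac{a_1(a_2-\gamma)^2}{\sigma^2-\gamma^2},\qquad\delta_2=\frac{a_2(a_1-\gamma)^2}{\sigma^2-\gamma^2}.$$
Write $\Pi=(a_1-\gamma)(a_2-\gamma)$. Then $\sqrt{\delta_1\delta_2}=\sigma\Pi/(\sigma^2-\gamma^2)$ and $u-a_{12}=\gamma\Pi/(\sigma^2-\gamma^2)$. It follows that
$$v=a_{12}+\sqrt{\delta_1\delta_2}.$$

In any feasible point of (1), write $r_{12}=(z_1+z_2)^2$ with $z_i\ge0$ and $b_i':=r_i+z_i^2\le b_i$. The rate is $b_1'+b_2'+2z_1z_2$. The source power used is
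$$a_1b_1'+a_2b_2'+\delta_1z_1^2+\delta_2z_2^2+2a_{12}z_1z_2\ \ge\ a_1b_1'+a_2b_2'+2vz_1z_2.$$
Since $v>a_i$, we obtain
$$\mathsf R_{\rm sp}\le\ell(P,b_1,b_2):=b_1+b_2+\frac{P-a_1b_1-a_2b_2}{v}.\tag{9}$$
Taking $b_i'=b_i$ and $\delta_1z_1^2=\delta_2z_2^2$ gives equality throughout the cone $\mathcal K=\{P_-\le P\le P_+\}$.

If $a_1=a_2$ and $b_1=b_2=b$, substitution gives $P_+=4a_{12}b$. This proves the last sentence of the theorem.

### 4.3 A better code

Each relay sends rare pulses. The source makes the two relays' pulses coincide more often than chance. Neither relay knows which of its pulses coincide with the other's, yet those pulses add coherently.

Let $L\ge1$, and put $p=e^{-4L}$, $q=e^{-6L}$ and $\varepsilon=q/p=e^{-2L}$. Take $U_1,U_2\in\{0,1\}$ with
$$\Pr(U_i=1)=p,\qquad\Pr(U_1=U_2=1)=q.$$
With $k_i=\gamma/a_i<1$ and $\tau_i=1+(1-k_i)\varepsilon$, set
$$X=\sqrt L\,(\tau_1a_1c_1U_1+\tau_2a_2c_2U_2),\qquad X_i=\sqrt L\,U_i.$$
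Each relay uses power $Lp$. The source uses
$$P^\circ=L\big[(\tau_1^2a_1+\tau_2^2a_2)p+2\tau_1\tau_2\gamma q\big]=(a_1+a_2)Lp+2Lq\,(u+O(\varepsilon)).\tag{10}$$

Let $\{i,j\}=\{1,2\}$. Both $Y_i$ and $Y$ have the form
$$Y'=\sqrt L(\alpha U_i+\alpha'U_j)+Z.$$
The coefficients $(\alpha,\alpha')$ are $(\tau_i,k_i\tau_j)$ and $(1,1)$ respectively. In both cases
$$0\le\alpha,\alpha'\le1+\varepsilon,\qquad\alpha p+\alpha'q\ge p+q.$$

Put $\Lambda=\exp(2\sqrt L\operatorname{Re}Y'-L)$. Compare the true posterior of $U_i$ with the law that gives probability $p\Lambda/(1-p+p\Lambda)$ to the value 1. Nonnegativity of relative entropy gives
$$I(U_i;Y')\ge E[U_i\log\Lambda]-E\log(1-p+p\Lambda).$$
The first term is $2L(\alpha p+\alpha'q)-Lp\ge L(p+2q)$.

For the second, use $E\Lambda=Ee^{2L(\alpha U_i+\alpha'U_j)}$ and $L\varepsilon\le e^{-2}$. That term is at most
$$p(E\Lambda-1)\le2p^2e^{2L(1+\varepsilon)}+pq\,e^{4L(1+\varepsilon)}=q\,(2e^{2L\varepsilon}+e^{4L\varepsilon})\le5q.$$
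Thus $I(U_i;Y')\ge L(p+2q)-5q$.

Next we bound $I(U_1;U_2)$ cell by cell:

* The cell $(1,1)$ contributes $q\log(q/p^2)=2Lq$.
* The cells $(1,0)$ and $(0,1)$ contribute at most zero, since $q\ge p^2$.
* The cell $(0,0)$ contributes at most $(q-p^2)/(1-p)^2\le2q$.

By (6), the powers $\mathbf e=(P^\circ,Lp,Lp)$ achieve the rate
$$R^\circ=2Lp+(2L-12)q.\tag{11}$$
By (10), $\ell(\mathbf e)=2Lp+2Lq(u+O(\varepsilon))/v$. Since $u<v$, we can fix $L$ so large that $R^\circ>\ell(\mathbf e)$.

### 4.4 Conclusion

Let $\mathbf z=(P,b_1,b_2)$ with $P_-<P<P_+$. This is an interior point of $\mathcal K$, so $\mathbf z-t\mathbf e\in\mathcal K$ for some $t>0$. Superadditivity and the linearity of $\ell$ give
$$\mathsf C(\mathbf z)\ge\ell(\mathbf z-t\mathbf e)+tR^\circ>\ell(\mathbf z)=\mathsf R_{\rm sp}(\mathbf z).$$
Necessity in (a) follows by giving zero power to all relays outside a pair that violates (2).

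For the derivative, use the new code with resources $t\mathbf e$, for small $t$, and spend the remaining relay power on private messages. By (10) and (11), the source power is $P_-+2tLq(u+O(\varepsilon))$ and the rate is $b_1+b_2+t(2L-12)q$. Since $\mathsf C=b_1+b_2$ at $P_-$, the right derivative is at least $(1-6/L)/(u+O(\varepsilon))$. Let $L\to\infty$ to get $1/u$.

If $\gamma=0$, Fano's and Bessel's inequalities give $a_1H(W_1)+a_2H(W_2)\le nP+o(n)$. Also $nR\le H(W_i)+nb_j+o(n)$ for $\{i,j\}=\{1,2\}$. Together these give $R\le b_1+b_2+(P-P_-)/u$. This bound is homogeneous, so it holds for $\mathsf C$, and the derivative is exactly $1/u$. ∎

### An example of the size of the gain

Take $c_1\perp c_2$ and $a_i=b_i=1$. By (9), splitting needs $P=5$ to reach rate 3. In fact $P=6-3\log\frac32<4.79$ suffices.

The first hop supplies two noiseless links of rate $\beta=P/2$. For such links, [8, Theorem 2] achieves the minimum of
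$$2\beta-I(X_1;X_2|T),\qquad\beta+I(X_i;Y|X_j,T)\ \ (i\ne j),$$
$$\beta+\tfrac12\big[I(X_1,X_2;Y|T)-I(X_1;X_2|T)\big],\qquad I(X_1,X_2;Y).$$
We let burst positions carry information, an idea used in [13]. Take $\Pr(T=1)=3/(2B)$. The relays are silent when $T=0$. Otherwise their inputs are complex Gaussian with variance $2/3$ and correlation $1/2$.

After multiplication by $B$, the three conditional informations equal $\frac32\log\frac43$, $\frac32\log\frac32$ and $\frac32\log3$, in order of appearance. Also $B\,I(X_1,X_2;Y)=3-B\,D(P_Y\|P_Z)\to3$, by dominated convergence. With $\beta=3-\frac32\log\frac32$, the minimum tends to 3.

## 5. Proofs of Theorems 2–4

### Theorem 2

*Converse.* For every set $A$ of relays, Fano's inequality and $H(W_i)\le n\beta_i$ give
$$nR\le I(W;Y_0^n)+H(W_A|Y_0^n)+n\sum_{i\notin A}\beta_i+o(n).\tag{12}$$
The Gaussian maximum-entropy bound gives $I(W;Y_0^n)\le nf_0(S_n)$. By (T2), there is $r\in\mathcal P(g)$ with $r\le\beta$ and $R\le f_0(S)+\sum_ir_i$. By Lemma 1, $r\in\mathcal D(S)$.

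*Achievability.* First let $r$ satisfy (3), with $\pi$ the identity. Write $X=V_0+\dots+V_N$ with independent Gaussian summands. Here $V_0$ has covariance $S-K_0$, and $V_k$ has covariance $K_{k-1}-K_k$.

By (T3) there are variables $U_k=V_k+\Phi_k\sum_{j<k}V_j$ with
$$I(U_k;Y_k)-I(U_k;V_{<k})=f_k(K_{k-1})-f_k(K_k).$$
Since $U_{<k}$ is a function of $V_{<k}$,
$$I(U_k;U_{<k},Y_0)\le I(U_k;V_{<k})+f_0(K_{k-1})-f_0(K_k).$$
Replace $U_k$ by a constant whenever $r_k=0$. Then, for all $k$,
$$I(U_k;Y_k)-I(U_k;U_{<k},Y_0)\ge r_k.\tag{13}$$
Put $U_{N+1}=X$ and apply Lemma 2 to increasingly fine finite quantisations of the $U_k$. Each mutual information in (5) converges to its finite unquantised value. This achieves $f_0(S)+\sum_k\min(r_k,\beta_k)$.

For a convex combination $r=\sum_s\theta_sr^{(s)}$, use time sharing. Allot link rate $r_k^{(s)}\min(1,\beta_k/r_k)$ to relay $k$ in component $s$, or zero if $r_k=0$. These allotments average to $\min(r_k,\beta_k)$, as required. ∎

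### Theorem 3

Let $Y_0=H_0X+Z$. We first show that (12) holds with $\beta_i=b_i$.

Fix $A$, and let $T$ be the contribution to $Y^n$ of the relays outside $A$. The fading is independent and centred, so
$$E[T|W,Z^n]=0,\qquad E\|T\|^2\le n\sum_{i\notin A}b_i.$$
Given $W_A$, the density of $Y_0^n$ is a Gaussian mixture. It therefore has the form $\rho(y)=\exp(\psi(y)-\|y\|^2)$ with $\psi$ convex. Jensen's inequality gives
$$h(Y_0^n+T|W_A)\le-E\log\rho(Y_0^n+T)\le h(Y_0^n|W_A)+E\|T\|^2.$$
Conditioning on the fading $G^n$ can only reduce the left side. Hence
$$I(W;Y^n|W_A,G^n)\le I(W;Y_0^n|W_A)+n\sum_{i\notin A}b_i.$$
Now $nR\le H(W_A)+I(W;Y^n|W_A,G^n)+o(n)$, and
$$H(W_A)+I(W;Y_0^n|W_A)=I(W;Y_0^n)+H(W_A|Y_0^n).$$
This proves (12), so the converse of Theorem 2 applies.

For achievability, give the source and each relay its own time slot. In the low-power limit this costs nothing, and relay $i$ obtains a reliable link of any rate below $b_i$. So $\mathsf C$ is the low-power limit of the formula in Theorem 2.

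Since $f_i(K)=\operatorname{tr}J_iK+O(\|K\|^2)$, that limit is
$$\max_{Q_i\succeq0,\ \sum_{i=0}^N\operatorname{tr}Q_i\le P}\Big\{\sum_{i=0}^N\operatorname{tr}J_0Q_i+\sum_{i=1}^N\min\big(b_i,\operatorname{tr}[(J_i-J_0)Q_i]\big)\Big\}.$$
Positive parts are unnecessary, because a $Q_i$ with a negative term can be moved into $Q_0$. The convex hull is unnecessary, because the $Q_i$ can be averaged. Write $\min(b,x)=\min_{w\in[0,1]}\{(1-w)b+wx\}$ and apply the minimax theorem to obtain (4).

Finally, suppose there is no direct link. Before invoking (T1), the proof of Lemma 1 uses only that the first hop is memoryless. It thus places $\mathcal P(g)$ inside that hop's private-message capacity region, with or without fading. By (12) and (T2), the region contains some $r\le b$ with $\sum_ir_i\ge R$. The relays can forward these private messages in separate bands of growing width. ∎

### Theorem 4

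*Converse.* Let $K_n$ be the time-averaged second moment of the source input and the relay codeword $W_1$. The first bound in the theorem is the maximum-entropy bound on $I(W;Y^n)$.

Let $\Gamma$ be the least-squares regression matrix determined by $K_n$. Put $X_t'=X_t-\Gamma W_{1,t}$, with time-averaged second moment $S_n$. Then $K_n\succeq S_n\oplus0$. Define $Y_1'=H_1X'+Z_1$ and $Y_0'=H_0X'+Z$.

An observer of $Y_1'$ can simulate the relay. At time $t$ it computes the relay's output from the past it has reconstructed. It then adds $H_1\Gamma$ times that output to $Y'_{1,t}$. Whenever the true relay transmits $W_1$, induction on $t$ shows that the simulation is exact. Hence $H(W_1|Y_1'^n)=o(n)$.

Given $W_1$, the signals $Y^n$ and $Y_0'^n$ determine each other. Therefore
$$nR\le H(W_1)+I(W;Y_0'^n|W_1)+o(n)=I(W;Y_0'^n)+H(W_1|Y_0'^n)+o(n).$$
Lemma 1, applied to $X'$, gives $R\le f_0(S)+\max_{0\preceq Q\preceq S}\phi_1(Q)$. The constraint $K\succeq S\oplus0$ survives the limit.

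*Achievability.* Take $(X,X_1)$ Gaussian with covariance $K$, and write $X=\Gamma X_1+X'$ with $X'$ independent of $X_1$. The covariance of $X'$ is a Schur complement of $K$ and dominates $S$, so we may enlarge $S$ to equal it.

Construct $U$ from $X'$ as in (13), with $N=1$ and $K_0=Q$. Then
$$I(U;Y_1|X_1)+I(X;Y|U,X_1)=f_0(S)+I(U;Y_1')-I(U;Y_0')\ge f_0(S)+\phi_1(Q).$$
Now (T4) completes the proof. ∎

## 6. What remains open

All converses here concern deterministic codes, as in [1]. Theorem 1 does not give the value of $\mathsf C$ between $P_-$ and $P_+$. For asymmetric networks it also leaves undecided the powers from $P_+$ up to $a_{12}(\sqrt{b_1}+\sqrt{b_2})^2$. Formula (4) assumes that the source's own antennas are mutually coherent. Links between relays are not treated.

## References

1. A. Høst-Madsen, *Deterministic capacity of MIMO relay networks*, arXiv:0904.0037.
2. L. Gerdes, C. Hellings, L. Weiland, W. Utschick, *The optimal input distribution for partial decode-and-forward in the MIMO relay channel*, arXiv:1409.8624.
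3. M. Kim, S.-Y. Chung, *Cooperative transmission for a vector Gaussian parallel relay network*, arXiv:0909.1817.
4. Y. Geng, C. Nair, *The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages*, IEEE Trans. Inf. Theory 60 (2014).
5. S. H. Lim, K. T. Kim, Y.-H. Kim, *Distributed decode-forward for relay networks*, arXiv:1510.00832.
6. D. Traskov, G. Kramer, *Reliable communication in networks with multi-access interference*, IEEE Inf. Theory Workshop, 2007.
7. W. Kang, N. Liu, *The Gaussian multiple access diamond channel*, ISIT 2011; see also arXiv:1104.3300.
8. S. Saeedi Bidokhti, G. Kramer, *Capacity bounds for a class of diamond networks*, arXiv:1401.6135; extended in arXiv:1510.00994.
9. A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
10. M. H. Yassaee, M. R. Aref, A. Gohari, *Achievability proof via output statistics of random binning*, IEEE Trans. Inf. Theory 60 (2014).
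11. E. Ekrem, S. Ulukus, *The secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel*, arXiv:0903.3096.
12. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and Their Applications, 1970.
13. F. Parvaresh, R. Etkin, *Using superposition codebooks and partial decode and forward in low SNR parallel relay networks*, arXiv:1205.3225.
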